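\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hfill\mbox{\rule[-1.5pt]{6pt}{10pt}}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\GG}{{\cal G}}
\newcommand{\KK}{{\cal K}}
\newcommand{\UU}{{\cal U}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{remark}[claim]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Leaky Quantum Graphs: the Scattering Matrix,\\
Total Reflection and Embedded Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the scattering matrix of guided waves for
$-\Delta-\gamma\delta(x-\Gamma)$ in $L^2(\R^2)$. If $\Gamma$ is a star
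with arbitrary angles, the matrix is given at each energy in
$(-\gamma^2/4,0)$ by a one-dimensional Fredholm equation with an
elementary kernel, and there are no embedded eigenvalues. A polygonal
graph with long edges is equivalent to a quantum graph whose vertex
matrix is exponentially close to that of its stars. Every broken line
reflects, its reflection probability at the top of the band has a closed
form, and at each energy infinitely many angles reflect totally. It
follows that Z-shaped curves have resonances, and that every energy in
the band is an embedded eigenvalue for some of them.
\end{abstract}


\section{Introduction}

This paper is concerned with scattering for the operators
\begin{equation}\label{formal}
H=-\Delta-\gamma\delta(x-\Gamma),\qquad \gamma>0,
\end{equation}
in $L^2(\R^2)$, where $\Gamma$ is a graph with $N$ straight leads. At
energies in the band $(-\gamma^2/4,0)$ each lead guides one mode and
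nothing radiates into the plane, so scattering should be described by a
unitary $N\times N$ matrix. Exner and N\v{e}mcov\'a \cite{EN} formulated
this expectation and singled out the computation of the matrix from the
geometry as the harder part of the problem. Their numerical experiments
also suggested that a broken line reflects, that it has no pronounced
resonances, and that two bends forming the letter Z do produce
resonances. We compute the matrix for stars, reduce polygonal graphs with
long edges to stars, and confirm the three predictions.

The existence side of the problem has received much attention. Exner and
Kondej \cite{EK} treated compact deformations of a line, and Dittrich
\cite{Di} smooth curves with two asymptotes. Bal, Hoskins, Quinn and Rachh
\cite{BHQR} proved that the stationary problem for such curves is well
posed outside a discrete set of energies. For networks of regular
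potentials see \cite{EMQV}. In \cite{Di,BHQR} it is left open whether the
exceptional energies, that is, eigenvalues embedded in the band, actually
occur. The work closest to ours is that of Lyalinov \cite{Ly1,Ly2,Ly3}.
He applied the Kontorovich--Lebedev transform to the broken line and to
related configurations of rays, reduced them to functional-difference and
integral equations, and constructed generalized eigenfunctions. The use
of this transform for $\delta$ rays is thus his idea. As far as we know,
the theorems of Sections \ref{star}--\ref{reson} are new.

The paper is arranged as follows. Section~\ref{prelim} defines the
S-matrix by standard methods. Section~\ref{star} contains the main
result: a star scatters exactly like the one-dimensional equation
$$ \cosh\Big(-i\frac{d}{d\nu}\Big)\psi=\frac{\gamma}{2\sqrt{-E}}\,w(\nu)\psi $$
with an elementary matrix $w$ built from the angles. Multiplication by
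$\e^{\pi\nu}$ reverses the sign of the left-hand side, and this excludes
embedded eigenvalues for all stars. In Section~\ref{polygon} we assemble
polygonal graphs from stars.

Section~\ref{broken} deals with a line bent by an angle $\varphi$. Its
reflection probability is $\sin^2\Theta$, where the phase $\Theta$
increases strictly from $0$ to $\infty$ with $\varphi$. At the top of the
band the probability tends to
\begin{equation}\label{closed}
\sin^2\frac{\pi\varphi^2}{2(\pi^2-\varphi^2)}\,.
\end{equation}
This is $\frac14$ for a right angle and about $0.95$ for the opening angle
$0.32\pi$, in line with the very different avoided crossings seen in
\cite{EN} for these two shapes. In Section~\ref{reson} we locate the
resonances of Z-shaped curves and show that they can reach the real axis.
A simple curve can therefore trap a particle at any prescribed energy in
the band.

We do not treat scattering at positive energies, nor the resonances due
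to tunneling through a bottleneck which are also conjectured in \cite{EN}.


\section{Preliminaries}\label{prelim}

\subsection{The Hamiltonian}

By a graph we mean a finite union $\Gamma\subset\R^2$ of edges, namely
compact segments and $N\ge1$ halflines, called leads. Two edges may share
only an endpoint, and no two leads point in the same direction. A
dilation reduces (\ref{formal}) to $\gamma=2$, which we assume from now
on. Thus $H$ is associated with the form
$\|\nabla u\|^2-2\int_\Gamma|u|^2$ on $H^1(\R^2)$, and the band is
$(-1,0)$. We write
$$ E=k^2-1=-\kappa^2,\qquad \re\kappa>0, $$
so that $k\in(0,1)$ is the momentum along an edge.

Let $\tau$ be the trace on $\Gamma$, $R_0=(-\Delta+\kappa^2)^{-1}$, and
let $Q=2\tau R_0\tau^*$ be the operator in $L^2(\Gamma)$ with the kernel
$\frac1\pi K_0(\kappa|x-x'|)$. We use the Birman--Schwinger principle of
\cite{BEKS}: the trace maps $\ker(H-E)$ bijectively onto $\ker(1-Q)$, and
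for nonreal $E$
\begin{equation}\label{krein}
(H-E)^{-1}=R_0+2R_0\tau^*(1-Q)^{-1}\tau R_0 .
\end{equation}

\subsection{Waves on the edges}

Fix a compact interval $I\subset(0,1)$ and a sufficiently small
$\epsilon>0$. Let $k$ vary in a thin connected neighbourhood $\UU$ of $I$
in which $|\im k|<\epsilon/2$. Denote by $s$ the distance along an edge
from its nearest endpoint and put $X_\pm=L^2(\Gamma,\e^{\pm2\epsilon s}ds)$.

Let $D^2$ be the Neumann Laplacian on an edge. Functions of $D$ act as
Fourier multipliers on the even extension, which is periodic if the edge
is finite. On a full line $Q$ is the multiplier $1/\omega$, where
$\omega(\xi)=(\xi^2+\kappa^2)^{1/2}$, and we have
$$ 1-\frac1\omega=\frac{\xi^2-k^2}{\omega(\omega+1)},\qquad
\Big(1-\frac1\omega\Big)^{-1}=\frac{2}{\xi^2-k^2}+m(\xi),\qquad
m:=1+\frac1{1+\omega}. $$
The functions $1/\omega$ and $m$ are bounded and holomorphic in a strip,
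so they act in $X_\pm$. Moreover, $m-1$ is the Fourier transform of a
function $m_1$ with $\e^{c|x|}m_1\in L^1\cap L^2$ for some $c>\epsilon$.
The two identities give, for $\phi,f\in X_-$ on any edge,
\begin{equation}\label{edge}
\big(1-\omega(D)^{-1}\big)\phi=f
\iff \phi=y+m(D)f\ \text{ with }\ (D^2-k^2)y=2f .
\end{equation}
On a lead, $2(D^2-k^2)^{-1}$ will mean the operator $X_+\to X_-$ with the
kernel $\frac ik(\e^{ik|s-s'|}+\e^{ik(s+s')})$.

Following \cite{EI,EK}, we subtract from $Q$ its translation invariant
part. Put
$$ Q_0=\omega(D)^{-1},\qquad \GG=2(D^2-k^2)^{-1}+m(D) $$
on the leads, and $Q_0=0$, $\GG=1$ on the finite edges. On a single lead
the kernel of $W:=Q-Q_0$ is $-\frac1\pi K_0(\kappa(s+s'))$, and points of
different leads are at distance at least $c(s+s')-C$. Hence
$W:X_-\to X_+$ is Hilbert--Schmidt. Both $W$ and $\GG:X_+\to X_-$ are
holomorphic in $k$. For $a\in\C^N$ let $\Phi a$ equal
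$(2/k)^{1/2}a_j\cos ks$ on the $j$th lead and zero on the finite edges.

By (\ref{edge}), a function $\phi\in X_-$ satisfies $\phi=Q\phi$ if and
only if
\begin{equation}\label{LS}
\phi=\Phi a+\GG W\phi
\end{equation}
for some $a\in\C^N$. On the $j$th lead we then have, modulo $X_+$,
\begin{equation}\label{asym}
\phi=(2k)^{-1/2}\big(a_j\e^{-iks}+b_j\e^{iks}\big),\qquad
b=a+2i\,\Phi^TW\phi ,
\end{equation}
where $T$ denotes transposition. We call $k$ a \emph{resonance} if there
is a nonzero solution with $a=0$, that is, if $1-\GG W$ is not invertible
in $X_-$. If $\im k>0$, such a solution would give a nonreal eigenvalue
of $H$. By the analytic Fredholm theorem the resonances therefore form a
discrete set. They are the poles of the continuation
$(1-\GG W)^{-1}\GG$ of $(1-Q)^{-1}$. Away from them $b=S(k)a$, where
\begin{equation}\label{Sdef}
S(k)=1+2i\,\Phi^TW(1-\GG W)^{-1}\Phi .
\end{equation}

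For real $k$ the operators $W$ and $\GG-i\Phi\Phi^T$ are real and
symmetric. With $f=W\phi$, equation (\ref{LS}) then gives
\begin{equation}\label{flux}
0=\im\langle f,\phi\rangle=\im\langle\Phi^Tf,a\rangle+|\Phi^Tf|^2
=\tfrac14\big(|b|^2-|a|^2\big).
\end{equation}
Thus $S(k)$ is unitary, and by (\ref{Sdef}) it is symmetric. Also $a=0$
implies $b=0$, so \emph{a real $k$ is a resonance exactly when $k^2-1$ is
an eigenvalue of $H$}.

\subsection{Wave operators}

For completeness we check that $S$ is the on-shell scattering matrix. Let
$(s_j,y_j)$ be Cartesian coordinates in which the $j$th lead is
$\{s_j\ge0,\ y_j=0\}$. For $g\in L^2((0,1);\C^N)$ put
$$ \Psi^\pm_tg=(2\pi)^{-1/2}\sum_j\e^{-|y_j|}
\int_0^1\e^{\pm iks_j-itE}g_j(k)\,dk . $$

\begin{proposition}
The limits $\Omega_\pm g=\lim_{t\to\pm\infty}\e^{itH}\Psi_t^\pm g$ exist
and define isometries onto the continuous spectral subspace of $H$ for the
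interval $(-1,0)$. The operator $\Omega_+^*\Omega_-$ is multiplication by
$S(k)$.
\end{proposition}
{\sl Proof:} Off the resonances put
$u(k)=2R_0\tau^*(1-\GG W)^{-1}\Phi$. Then $u(k)a$ is a generalized
eigenfunction of $H$. The operator $2R_0\tau^*$ has an exponentially
decaying kernel and sends the density $\e^{\pm iks}$ on a full line to
$\e^{\pm iks-|y|}$. Hence by (\ref{asym})
$$ u(k)a=(2k)^{-1/2}\sum_j\chi_{\{s_j>0\}}\e^{-|y_j|}
\big(a_j\e^{-iks_j}+(Sa)_j\e^{iks_j}\big)+\rho(k)a, $$
where $\rho$ is continuous in $k$ with values in $L^2(\R^2)^N$. For smooth
$g$ compactly supported off the resonances let
$\Omega g=\int(k/\pi)^{1/2}u(k)g(k)\,dk$. This function and its trace are
square integrable, and it satisfies $H\Omega g=\Omega(Eg)$ in the sense of
distributions. So it lies in $D(H)$, and
$\e^{-itH}\Omega g=\Omega(\e^{-itE}g)$. The Riemann--Lebesgue lemma and
integration by parts in $k$ show that this is asymptotic to $\Psi_t^-g$ as
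$t\to-\infty$, and to $\Psi_t^+Sg$ as $t\to+\infty$. The $N$ packets move
apart, so $\|\Omega g\|=\|g\|$. Thus $\Omega_-=\Omega=\Omega_+S$.

The imaginary part of $(1-\GG W)^{-1}\GG$ equals $FF^*$ with
$F=(1-\GG W)^{-1}\Phi$. For $h\in C_0^\infty(\R^2)$ formula (\ref{krein})
therefore gives
$$ \im\langle h,(H-E-i0)^{-1}h\rangle=\tfrac12|u(k)^*h|^2 . $$
By Stone's formula $\Omega\Omega^*$ is the spectral projection of $H$ for
$(-1,0)$ with the discrete set of eigenvalues removed. \QED


\section{The S-matrix of a star graph}\label{star}

Let $\Gamma$ consist of $N$ leads issuing from the origin, and let
$\theta_{ij}\in[0,\pi]$ be the angle between the $i$th and the $j$th of
them. Define the matrices
\begin{equation}\label{w}
w_{ij}(\nu)=\frac{\cosh((\pi-\theta_{ij})\nu)}{1+\cosh\pi\nu},\qquad
v=w-1,\qquad \nu\in\R .
\end{equation}
Then $|v(\nu)|\le C\e^{-\theta_0|\nu|}$, where $\theta_0$ is the least of
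the $\theta_{ij}$ with $i\ne j$, and $\theta_0=\pi$ if $N=1$. The matrix
$w(\nu)$ is positive semidefinite, because for $|\theta|\le\pi$
$$ \cosh((\pi-|\theta|)\nu)=\frac{\nu\sinh\pi\nu}{\pi}
\sum_{n\in\mathbb Z}\frac{\e^{in\theta}}{n^2+\nu^2}. $$
We parametrize the band by $p>0$, putting $k=\tanh p$ and
$\mu:=1/\kappa=\cosh p$. Let $P=-i\,d/d\nu$ and
\begin{equation}\label{g}
g_p(x)=\coth p\,\big(i\cos px-\coth\pi x\,\sin px\big).
\end{equation}

\begin{theorem}\label{main}
For any star the following claims hold.

(i) $H$ has no eigenvalue in $[-1,\infty)$. In particular, each compact
subinterval of $(0,1)$ has a complex neighbourhood free of resonances.

(ii) For every $p>0$ the matrix equation
\begin{equation}\label{fred}
\psi(\nu)=\cos p\nu+\int_\R g_p(\nu-\nu')\,v(\nu')\psi(\nu')\,d\nu'
\end{equation}
has a unique bounded even solution, and
\begin{equation}\label{Sstar}
S(k)=1+2i\coth p\int_\R\cos(p\nu)\,v(\nu)\psi(\nu)\,d\nu .
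\end{equation}

(iii) Every bounded even $\C^N$-valued solution of
\begin{equation}\label{diff}
\psi=\mu\sech P\,(w\psi)
\end{equation}
behaves as $\e^{-ip\nu}a+\e^{ip\nu}S(k)a+o(1)$ for $\nu\to+\infty$, and
each $a\in\C^N$ occurs for exactly one such solution.
\end{theorem}
{\sl Proof:} We pass unitarily to the variable $r=\kappa s$. Then $Q_0$
becomes $\mu(1+D^2)^{-1/2}$ and $\Phi$ becomes
$(2/k\kappa)^{1/2}\cos(r\sinh p)$. Acting on each lead, define
$$ (\KK f)(\nu)=\frac2\pi\cosh\frac{\pi\nu}2\int_0^\infty
K_{i\nu}(r)f(r)\,dr . $$
We regard $\KK f$ as an even function, and take transposes with respect to
$\int_0^\infty d\nu$. We need two classical integrals
\cite[6.671, 6.794]{GR}, the second valid for $0<\theta\le\pi$:
\begin{align}
\int_0^\infty K_{i\nu}(r)\cos(r\sinh\xi)\,dr
&=\frac{\pi\cos\nu\xi}{2\cosh\xi\,\cosh(\pi\nu/2)},\label{K1}\\
\int_0^\infty K_{i\nu}(r)K_{i\nu}(r')\cosh((\pi-\theta)\nu)\,d\nu
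&=\frac\pi2K_0\big(|r-r'\e^{i\theta}|\big).\label{K2}
\end{align}
By (\ref{K1}) and Parseval's identity, the cosine transform of $\KK f$ at
$\xi$ equals that of $f$ at $\sinh\xi$. Hence $\KK$ is bounded and
injective in $L^2$, and for bounded even $F$
\begin{equation}\label{inter}
\KK F(D)=F(\sinh P)\KK,\qquad \KK\KK^T=\sech P .
\end{equation}
Formula (\ref{K2}), used with $\theta=\theta_{ij}$ off the diagonal and
with $\theta=\pi$ on it, says that
\begin{equation}\label{fact}
W=\mu\,\KK^Tv\,\KK .
\end{equation}
Shifting the contour in
$K_{i\nu}(r)=\frac12\int_\R\e^{-r\cosh\xi+i\nu\xi}d\xi$ we obtain
$$ \cosh(\pi\nu/2)\,|K_{i\nu}(r)|\le\e^{\eta|\nu|}K_0(r\sin\eta),\qquad
\eta:=\theta_0/4 . $$
So for small $\epsilon$ the operator $\KK$ maps $X_-$ into functions of
size $O(\e^{\eta|\nu|})$, and $\KK^Tv$ maps such functions into $X_+$.
This justifies the use of Fubini's theorem in (\ref{fact}), also on $X_-$.

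(i) Let $E\in[-1,0)$ be an eigenvalue, so that $\mu\ge1$, and take
$0\ne\phi\in\ker(1-Q)$. By (\ref{inter}) and (\ref{fact}) the function
$\psi=\KK\phi\ne0$ belongs to $L^2(\R)$ and solves (\ref{diff}). Its
Fourier transform satisfies
$$ (\cosh\xi-\mu)\,\hat\psi(\xi)=\mu\,\widehat{v\psi}(\xi). $$
Suppose that $\e^{\alpha|\nu|}\psi\in L^2$ for some $\alpha\ge0$. Then the
right-hand side lies in the Hardy space of the strip
$|\im\xi|<\alpha+\theta_0$. As $\mu\ge1$, all zeros of $\cosh\xi-\mu$ with
$|\im\xi|<2\pi$ are real, and they give no poles because
$\hat\psi\in L^2$. By the Paley--Wiener theorem we may replace $\alpha$ by
any number smaller than $\min(\alpha+\theta_0,2\pi)$. After finitely many
steps $\alpha>\pi$.

We can now continue the identity
$\cosh\xi\,\hat\psi=\mu\,\widehat{w\psi}$ to the line $\im\xi=\pi$. For
$\chi=\e^{\pi\nu}\psi\in L^2$ this gives
$$ -\cosh P\,\chi=\mu\,w\chi . $$
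Since $\cosh P\ge1$ and $w\ge0$, we get $\chi=0$, a contradiction.

For $E\ge0$ the usual virial argument applies. If $u$ is a real
eigenfunction, then $u_\lambda(x)=u(\lambda x)$ is one for the coupling
$2\lambda$ and the energy $\lambda^2E$. Testing each of the two equations
with the other function we find
$2(\lambda-1)\int_\Gamma u_\lambda u=(1-\lambda^2)E\int u_\lambda u$.
In the limit $\lambda\to1$ this yields $\int_\Gamma u^2=-E\|u\|^2$. Hence
$\|\nabla u\|^2=-E\|u\|^2$, which is impossible for $E\ge0$.

(ii) In the variable $r$ the operator $\GG$ is the limit, in the norm of
operators $X_+\to X_-$, of $(1-\mu(1+D^2)^{-1/2})^{-1}$ with
$\mu=\cosh(p+i0)$. For small $\im p>0$ the relations (\ref{inter}) give
$$ \mu\,\KK\GG\KK^T=\mu(\cosh P-\mu)^{-1}. $$
The right-hand side is the convolution with $g_p$, as one sees by putting
$\alpha=\pi+ip$ in
$$ \int_\R\frac{\e^{i\xi x}\,d\xi}{\cosh\xi+\cos\alpha}
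=\frac{2\pi\sinh\alpha x}{\sin\alpha\,\sinh\pi x},\qquad|\re\alpha|<\pi . $$
Passing to the limit, we have $\mu\KK\GG\KK^Tv\psi=g_p*(v\psi)$ for real
$p$ and any even $\psi=O(\e^{\eta|\nu|})$. Furthermore,
$\KK\Phi=(2/\sinh p)^{1/2}\cos p\nu$ by (\ref{K1}).

If $\phi$ solves (\ref{LS}), then $\psi=\KK\phi$ solves
$\psi=\KK\Phi a+g_p*(v\psi)$, and is therefore bounded. Conversely, if
$\psi$ is a bounded even solution of the latter equation, then
$\phi=\Phi a+\mu\GG\KK^Tv\psi$ satisfies $\KK\phi=\psi$ and (\ref{LS}). By
(i) equation (\ref{LS}) is uniquely solvable, hence so is (\ref{fred}).
Finally, $\Phi^TW\phi=\mu(\KK\Phi)^Tv\psi$ turns (\ref{Sdef}) into
(\ref{Sstar}).

(iii) Write (\ref{diff}) as $(1-\mu\sech P)\psi=\mu\sech P\,(v\psi)$. For
bounded $\psi$ this holds exactly when $\psi-g_p*(v\psi)$ is a linear
combination of $\e^{\pm ip\nu}$. If $\psi$ is even, the combination is
$2a\cos p\nu$. The claim follows from (ii), because
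$g_p(x)=i\coth p\,\e^{ipx}+o(1)$ as $x\to+\infty$. \QED

\begin{remark}
{\rm The function $g_p$ is bounded and $v$ decays exponentially. Thus the
operator in (\ref{fred}) is Hilbert--Schmidt in
$\e^{\theta_0|\nu|/2}L^2$, and Fredholm's formulae express $S$ as a
quotient of two series of integrals of elementary functions. The series
converge for all angles and all energies in the band, and by
Theorem~\ref{main} the denominator never vanishes.}
\end{remark}


\section{Polygonal graphs}\label{polygon}

Consider now any graph $\Gamma$ and its dilation $R\Gamma$. Large $R$ is
the same thing as strong coupling on $\Gamma$. We cut each finite edge of
$R\Gamma$, of length $\ell_h$, at its midpoint into two \emph{internal}
half-edges $h,\bar h$. The leads are the \emph{external} half-edges.
Prolonging the half-edges which meet at a vertex $q$ we obtain a star,
whose S-matrix $S_q$ is given by (\ref{Sstar}). The subscripts $i$ and $e$
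will denote the internal and external blocks of vectors and matrices
indexed by half-edges. On the internal block put
$(Jb)_h=\e^{ik\ell_h}b_{\bar h}$.

We compare $R\Gamma$ with the quantum graph having the vertex matrices
$S_q$. The composition rule below is the standard one \cite{KS}; for its
counterpart in networks of hard-wall tubes see \cite{MV}.

\begin{theorem}\label{glue}
Let $I\subset(0,1)$ be a compact interval. There are $c>0$ and a complex
neighbourhood of $I$ on which, for all large $R$, there is a holomorphic
matrix
$$ U(k)=\bigoplus_qS_q(k)+O(\e^{-cR}), $$
unitary and symmetric for real $k$, with the following properties. The
resonances of $R\Gamma$ in this neighbourhood are exactly the zeros of
$\det(1-JU_{ii})$, and away from them
\begin{equation}\label{comp}
S=U_{ee}+U_{ei}(1-JU_{ii})^{-1}JU_{ie}.
\end{equation}
\end{theorem}
{\sl Proof:} Extending functions by zero, we regard $L^2(R\Gamma)$ as a
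subspace of $\bigoplus_hL^2(\R_+)$, with the projection $\Pi$. The larger
space belongs to the disjoint union of the stars; let $W_*$, $\GG_*$ and
$\Phi$ be the corresponding operators. Let $D_R^2$ be the Neumann
Laplacian on the uncut edges of $R\Gamma$, and put
$$ W_R=Q-\omega(D_R)^{-1},\qquad M_R=m(D_R)-\Pi m(D)\Pi,\qquad
\GG_R=\GG_*+M_R . $$
We claim that, for $\epsilon$ small independently of $R$,
\begin{equation}\label{small}
\|W_R-W_*\|_{X_-\to X_+}+\|M_R\|_{X_+\to X_-}=O(\e^{-cR}).
\end{equation}
On an edge of finite length $\ell$, the kernel of a function of $D_R$ is
the sum of the kernel on the line over all mirror images of the source.
The direct term cancels in $W_R$. The kernel of $W_R-W_*$ therefore
consists of the following terms.
\begin{itemize}
\item Within one half-edge, the images other than the one in its own
vertex. They are at distance at least $\ell$.
\item Between $h$ and $\bar h$, all the images. They are at distance at
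least $\ell/2$.
\item Between half-edges with different edges and different vertices, the
kernel of $Q$. Here the distance is at least $c(R+s+s')$.
\item The part of $-W_*$ cut off by $\Pi$. Here $s+s'\ge cR$, and the
distance is at least $c(s+s')$.
\end{itemize}
Altogether this kernel is $O(\e^{-c(R+s+s')})$. The kernel of $M_R$ is a
sum of terms $m_1(d)$ in which the distance $d$ satisfies
$|d|+s+s'\ge\ell$. Thus
$\e^{-\epsilon(s+s')}\le\e^{-\epsilon\ell}\e^{\epsilon|d|}$, and the Schur
test completes the proof of (\ref{small}).

By Theorem~\ref{main}(i) the operator $1-\GG_*W_*$ is invertible near
$I$, hence so is $1-\GG_RW_R$ for large $R$. Define
\begin{equation}\label{U}
U=1+2i\,\Phi^TW_R(1-\GG_RW_R)^{-1}\Phi .
\end{equation}
This matrix is exponentially close to $\bigoplus_qS_q$. For real $k$ the
operators $W_R$ and $M_R$ are real and symmetric, so $U$ is symmetric, and
it is unitary by the computation (\ref{flux}).

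Let $\phi\in X_-$ be a function on $R\Gamma$ and $f=W_R\phi$. By
(\ref{edge}), $\phi=Q\phi$ holds if and only if $\phi=y+m(D_R)f$ with
$(D_R^2-k^2)y=2f$. The last equation says two things. First, there is a
unique vector $a$ such that on every half-edge
$$ y=\Phi a+2(D^2-k^2)^{-1}f . $$
This means $\phi=\Pi(\Phi a+\GG_Rf)$, or equivalently
$\phi=\Pi(1-\GG_RW_R)^{-1}\Phi a$. Second, $y$ and $y'$ are continuous at
the midpoints. At the midpoint they agree with the value and the
derivative of
$$ (2k)^{-1/2}\big(a_h\e^{-iks}+b_h\e^{iks}\big),\qquad
b=a+2i\,\Phi^Tf=Ua . $$
The coordinates on $h$ and $\bar h$ are related by $s\mapsto\ell_h-s$, so
continuity means $a_h=\e^{ik\ell_h}b_{\bar h}$.

Thus the solutions of $\phi=Q\phi$ are in one-to-one linear correspondence
with the vectors $a$ satisfying $a_i=J(Ua)_i$. Their amplitudes on the
leads are $a_e$ and $(Ua)_e$. Both claims follow. \QED


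\section{The broken line}\label{broken}

Let $N=2$ and $\theta_{12}=\pi-\varphi$, where $\varphi\in[0,\pi)$ is the
bending angle. By symmetry $S_{11}=S_{22}=:r$ and $S_{12}=S_{21}=:t$. The
eigenvalues of $S$ are
$$ r+t=\e^{2i\delta_+},\qquad r-t=-\e^{2i\delta_-}, $$
where we choose $\delta_\pm$ continuous in $(\varphi,k)$ and equal to zero
for the straight line. With $\Theta=\delta_+-\delta_-$ we have
\begin{equation}\label{rt}
r=i\e^{i(\delta_++\delta_-)}\sin\Theta,\qquad
t=\e^{i(\delta_++\delta_-)}\cos\Theta .
\end{equation}
Equations (\ref{fred}) and (\ref{diff}) split into two scalar ones, with
the weights
\begin{equation}\label{sectors}
w_{11}\pm w_{12}=\frac{\cosh\pi\nu\pm\cosh\varphi\nu}{\cosh\pi\nu+1}.
\end{equation}

\subsection{Dependence on the angle}

\begin{theorem}\label{mono}
For each $k\in(0,1)$ the phase $\Theta$ increases strictly from $0$ to
$\infty$ as $\varphi$ runs over $[0,\pi)$. Hence there is an infinite
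sequence of angles with $t=0$, alternating with angles at which $r=0$.
\end{theorem}
{\sl Proof:} Let $\psi_\pm$ solve the scalar equations (\ref{fred}).
Differentiating (\ref{Sstar}) and using the evenness of $g_p$ we get
$$ \partial_\varphi(r\pm t)=\pm2i\coth p\int_\R
\frac{\nu\sinh\varphi\nu}{1+\cosh\pi\nu}\,\psi_\pm^2\,d\nu . $$
Equation (\ref{diff}) is real, so the uniqueness in
Theorem~\ref{main}(iii) gives $\psi_\pm=(r\pm t)\overline{\psi_\pm}$.
Consequently
$$ \pm\partial_\varphi\delta_\pm=\coth p\int_\R
\frac{\nu\sinh\varphi\nu}{1+\cosh\pi\nu}\,|\psi_\pm|^2\,d\nu>0,\qquad
0<\varphi<\pi . $$
It remains to show that $\delta_+$ is unbounded.

The potential in the symmetric sector is
$v_+=\sinh^2(\varphi\nu/2)/\cosh^2(\pi\nu/2)\ge0$. Let $B_\varphi$ be the
operator with the kernel
$v_+(\nu)^{1/2}\re g_p(\nu-\nu')\,v_+(\nu')^{1/2}$ on even functions in
$L^2(\R)$. It is self-adjoint, compact and norm continuous in $\varphi$,
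and $B_0=0$. If $B_\varphi f=f\ne0$, then $\re g_p*(v_+^{1/2}f)$ is a
nonzero bounded even solution of (\ref{diff}) which behaves at $+\infty$
as a multiple of $\sin p\nu$. By Theorem~\ref{main}(iii) this forces
$\e^{2i\delta_+}=-1$, and the eigenvalue $1$ is simple. If the increasing
function $\delta_+$ were bounded, this would happen for finitely many
$\varphi$ only. The number of eigenvalues of $B_\varphi$ above $1$ would
then be bounded too.

The Fourier transform of $\re g_p$ is the principal value of
$\mu/(\cosh\xi-\mu)$, which exceeds $2$ when
$\mu<\cosh\xi<\frac32\mu$. Take any number $n$ of distinct positive points
$\xi_j$ in this range, and a function $0\ne\chi\in C_0^\infty(1,2)$. As
$L\to\infty$, the Fourier transforms of $\chi(|\nu|/L)\cos\xi_j\nu$
concentrate at $\pm\xi_j$. Away from these points they decay, with their
derivatives, faster than any power of $L$. So for a fixed large $L\ge1$ we
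have $\langle h,\re g_p*h\rangle\ge2\|h\|^2$ on the span of these $n$
functions. As $\varphi\to\pi$, the potential $v_+$ tends to
$\tanh^2(\pi\nu/2)>\frac12$ uniformly on $[L,2L]$. For $\varphi$ close to
$\pi$ and $f=v_+^{-1/2}h\ne0$ we thus obtain
$\langle f,B_\varphi f\rangle>\|f\|^2$. Hence $B_\varphi$ has at least $n$
eigenvalues above $1$, and $n$ is arbitrary. \QED

\subsection{The top of the band}

As $E\to0-$, the second-order difference equation (\ref{diff}) degenerates
to a first-order one, which can be solved by a Cauchy integral. The same
simplification is behind Peters' explicit solution for a Robin wedge, used
in \cite{LPPS}.

\begin{theorem}\label{top}
Let $0<\varphi<\pi$. There is a real constant $C\ne0$ such that, as
$E\to0-$,
$$ \Theta=\frac{\pi\varphi^2}{2(\pi^2-\varphi^2)}
+C\,|E|^{\pi/(\pi+\varphi)}(1+o(1))\pmod\pi . $$
In particular, $|r|^2$ tends to (\ref{closed}), and for every broken line
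both $r$ and $t$ are nonzero outside a discrete subset of $(0,1)$.
\end{theorem}
{\sl Proof:} The antisymmetric weight in (\ref{sectors}) vanishes at
$\nu=0$, and we first remove this zero. The operator $\sech P$ is the
convolution with $(2\cosh(\pi x/2))^{-1}$. On even and on odd functions,
restricted to $\R_+$, it has the kernels
$$ \frac{2\cosh\frac{\pi\nu}2\cosh\frac{\pi\nu'}2}{\cosh\pi\nu+\cosh\pi\nu'}
\qquad\text{and}\qquad
\frac{2\sinh\frac{\pi\nu}2\sinh\frac{\pi\nu'}2}{\cosh\pi\nu+\cosh\pi\nu'} . $$
Therefore $\tanh(\pi\nu/2)\psi_-$ is an odd solution of (\ref{diff}) with
the weight divided by $\tanh^2(\pi\nu/2)$. For either sign $\sigma=\pm$ we
thus have a bounded solution $\psi$ of parity $\sigma$, with the strictly
positive weight
\begin{equation}\label{wsigma}
w_\sigma=\frac{\cosh\pi\nu+\sigma\cosh\varphi\nu}{\cosh\pi\nu+\sigma}
=\frac{(1+\sigma\e^{-(\pi-\varphi)\nu})(1+\sigma\e^{-(\pi+\varphi)\nu})}
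{(1+\sigma\e^{-\pi\nu})^2}.
\end{equation}
We normalize it so that
$\psi=\e^{2i\delta_\sigma}\e^{ip\nu}+\sigma\e^{-ip\nu}+o(1)$ at $+\infty$.
Its derivatives are bounded by (\ref{diff}), and as in
Theorem~\ref{main}(iii)
\begin{equation}\label{LSsigma}
\psi=\e^{ip\nu}+\sigma\e^{-ip\nu}+g_p*\big((w_\sigma-1)\psi\big).
\end{equation}

For $f$ decaying exponentially together with $f'$ put
$$ ({\cal C}f)(\zeta)=\int_\R\frac{if(x)\,dx}{1-\e^{-2\pi(\zeta-x)}},\qquad
0<\im\zeta<1 . $$
This is a Cauchy integral in the variable $\e^{2\pi\zeta}$. It is bounded
and continuous in the closed strip, and tends to $0$ and to $i\int f$ as
$\re\zeta\to-\infty$ and $+\infty$, respectively. For real $x$ Plemelj's
formulae give
\begin{gather*}
{\cal C}f(x)=\tfrac12f(x)+\tfrac i2\,{\rm p.v.}\!\int_\R
\big(1+\coth\pi(x-x')\big)f(x')\,dx',\\
{\cal C}f(x)-{\cal C}f(x+i)=f(x).
\end{gather*}
By Liouville's theorem ${\cal C}f$ is the only bounded holomorphic
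function with this jump which vanishes at $-\infty$.

Let $V=(w_\sigma-1)\coth p$ and $z=1+{\cal C}(\e^{-ipx}V\psi)$. Since
$$ g_p(x)=\tfrac i2\coth p\,\big[\e^{ipx}(1+\coth\pi x)
+\e^{-ipx}(1-\coth\pi x)\big], $$
equation (\ref{LSsigma}) and the parity of $\psi$ yield
$$ (1+V(x))\psi(x)=\e^{ipx}z(x)+\sigma\e^{-ipx}z(-x). $$
It follows that $z(+\infty)=\e^{2i\delta_\sigma}$ and
$$ z(x)-z(x+i)=\frac{V(x)}{1+V(x)}\big(z(x)+\sigma\e^{-2ipx}z(-x)\big). $$
For large $p$ we have $1+V>0$ on $\R$. The function
$z_0=\exp{\cal C}(\log(1+V))$ satisfies $z_0(x)=(1+V(x))z_0(x+i)$.
Both $z_0$ and $1/z_0$ are bounded in the closed strip uniformly in large
$p$, and they converge as $p\to\infty$. Computing the jump of $y=z/z_0$ we
find
\begin{equation}\label{y}
y=1+{\cal C}\big(\rho(x)\,\e^{-2ipx}y(-x)\big),\qquad
\rho(x)=\frac{\sigma V(x)}{1+V(x)}\,\frac{z_0(-x)}{z_0(x+i)} .
\end{equation}
The integrand extends meromorphically to $-1<\im x<0$, where $\e^{-2ipx}$
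is small.

Put $\lambda=\pi/(\pi+\varphi)\in(\frac12,1)$ and fix
$\lambda'\in(\lambda,1)$. In the strip $|\im x|\le\lambda'$ the functions
$w_\pm-1$ are holomorphic and decay exponentially. By (\ref{wsigma}),
$w_-$ has no zeros there, and $w_+$ has only the simple zeros
$\pm i\lambda$. Thus for large $p$ the function $\rho$ has no pole in
$-\lambda'\le\im x\le0$ if $\sigma=-$. If $\sigma=+$, it has exactly one,
at $x_p=-i\lambda+O(\e^{-2p})$, and the residue tends to a nonzero limit.

Let $0\le\im\zeta\le\lambda'$, and move the contour in (\ref{y}) to
$\im x=-\eta$, where now $\eta=(1-\lambda')/2$. No pole is crossed, and
the kernel of ${\cal C}$ is bounded on the new contour. Taking suprema
over this range of $\zeta$ we get
$$ \sup|y-1|\le C\e^{-2p\eta}\sup|y| , $$
so $y\to1$ uniformly in it. Next, in
$$ y(+\infty)=1+i\int_\R\rho(x)\,\e^{-2ipx}y(-x)\,dx $$
we move the contour to $\im x=-\lambda'$. For $\sigma=-$ the result is
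$1+O(\e^{-2p\lambda'})$. For $\sigma=+$ the pole $x_p$ adds a term
$C'\e^{-2p\lambda}(1+o(1))$ with $C'\ne0$.

Finally, $\e^{2i\delta_\sigma}=z_0(+\infty)\,y(+\infty)$, where
$$ z_0(+\infty)=\exp\Big(2i\int_0^\infty\log w_\sigma\,d\nu
+O(\e^{-2p})\Big), $$
and $|E|\sim4\e^{-2p}$. Since
$\int_0^\infty\log\frac{1+\e^{-c\nu}}{1-\e^{-c\nu}}\,d\nu=\frac{\pi^2}{4c}$,
formula (\ref{wsigma}) gives
$$ \int_0^\infty\log\frac{w_+}{w_-}\,d\nu
=\frac{\pi^2}4\Big(\frac1{\pi-\varphi}+\frac1{\pi+\varphi}-\frac2\pi\Big)
=\frac{\pi\varphi^2}{2(\pi^2-\varphi^2)} . $$
This proves the expansion. It shows that $\Theta$ is not constant in $k$.
By (\ref{rt}), neither of the analytic functions $r$ and $t$ can vanish
identically. \QED


\section{Resonances on Z-shaped curves}\label{reson}

Let $Z(\varphi,R)$ be the curve made of a segment of length $R$ and two
halflines, which turns by the angle $\varphi\in(0,\pi)$ at one end of the
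segment and by $-\varphi$ at the other. We keep the symbols $r$, $t$ and
$\Theta$ for the single bend. The idea of obtaining trapped modes from a
zero of transmission is known for hard-wall waveguides \cite{CP}. Here the
zeros are supplied by Theorem~\ref{mono}.

\begin{theorem}
(i) Fix $\varphi$ and $A>0$, and let $k_0\in(0,1)$ lie outside the
discrete set where $r=0$. As $R\to\infty$, each solution of
$$ r(k_0)^2\,\e^{2ikR}=1,\qquad |k-k_0|\le A/R, $$
is within $O(R^{-2})$ of a resonance of $Z(\varphi,R)$. These solutions
are spaced by $\pi/R$ on the line $\im k=R^{-1}\log|\sin\Theta(k_0)|$.

(ii) Fix $k\in(0,1)$, and let $\varphi_*$ be any of the infinitely many
angles at which $t(k)=0$. Then there are $\varphi_n\to\varphi_*$ and
$R_n\to\infty$ such that $k^2-1$ is an embedded eigenvalue for
$Z(\varphi_n,R_n)$.
\end{theorem}
{\sl Proof:} We apply Theorem~\ref{glue}. Its estimates are uniform for
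$\varphi$ in compact subsets of $(0,\pi)$. The matrix (\ref{U}) is
continuous in $(\varphi,R)$, because $W_R$ and $M_R$ are continuous in the
weighted Hilbert--Schmidt norms. The curve is symmetric about its centre,
so $U$ commutes with the interchange of the two vertices. On even and odd
vectors it acts by matrices
$$ U^\pm=\begin{pmatrix}r^\pm&t^\pm\\ t^\pm&\tilde r^\pm\end{pmatrix}
=\begin{pmatrix}r&t\\ t&r\end{pmatrix}+O(\e^{-cR}), $$
which are unitary for real $k$. The first index refers to the internal
half-edge. The resonances are the solutions of the two equations
\begin{equation}\label{rescond}
r^\pm(k)\,\e^{ikR}=\pm1 .
\end{equation}

(i) Let $r(k_0)\e^{ik_*R}=\pm1$ with $|k_*-k_0|\le A/R$. For
$|k-k_*|\le1/R$ we have
$$ \pm r^\pm(k)\,\e^{ikR}-1=\big(\e^{i(k-k_*)R}-1\big)+O(R^{-1}). $$
Rouch\'e's theorem on the circle $|k-k_*|=CR^{-2}$, with $C$ large, gives
a solution of (\ref{rescond}) inside it.

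(ii) Let $|\varphi-\varphi_*|\le\eta$, with $\eta$ so small that $r\ne0$
on this interval, and let $R$ be large. By (\ref{rt}) we can write
$\det U^+=-\e^{2i\chi}$ with a continuous real function
$\chi=\delta_++\delta_-+O(\e^{-cR})$. As $U^+$ is unitary and symmetric,
its complex conjugate is its inverse, so $\overline{t^+}=-t^+/\det U^+$.
Hence the function
$$ F_1(\varphi,R)=t^+\e^{-i\chi}=\cos\Theta+O(\e^{-cR}) $$
is real. By Theorem~\ref{mono} it has opposite signs at
$\varphi=\varphi_*\pm\eta$ for all large $R$.

Next, $r^+$ has a continuous argument, bounded in modulus by some $B$.
The function
$$ F_2(\varphi,R)=\arg r^++kR-2\pi n $$
has opposite signs at $kR=2\pi n\pm(B+1)$. For every large integer $n$
the Poincar\'e--Miranda theorem gives a common zero of $F_1$ and $F_2$ in
the rectangle bounded by these four lines. At that point $t^+=0$, hence
$|r^+|=1$ and $r^+\e^{ikR}=1$. So the real number $k$ is a resonance,
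which means that $k^2-1$ is an eigenvalue. Letting $\eta\to0$ we obtain
the required sequence. \QED


\begin{thebibliography}{99}

\bibitem{BHQR} G.~Bal, J.~Hoskins, S.~Quinn, M.~Rachh: Integral
formulation of Klein--Gordon singular waveguides, arXiv:2212.12619.

\bibitem{BEKS} J.F.~Brasche, P.~Exner, Yu.A.~Kuperin, P.~\v{S}eba:
Schr\"odinger operators with singular interactions, \emph{J. Math. Anal.
Appl.} {\bf 184} (1994), 112--139.

\bibitem{CP} L.~Chesnel, V.~Pagneux: From zero transmission to trapped
modes in waveguides, arXiv:1812.04964.

\bibitem{Di} J.~Dittrich: Scattering of particles bounded to an infinite
planar curve, arXiv:1912.03958.

\bibitem{EMQV} C.L.~Epstein, R.~Mazzeo, S.~Quinn, A.~Vasy: Radiation
conditions and uniqueness theorems for open wave-guide networks,
arXiv:2610.20891.

\bibitem{EI} P.~Exner, T.~Ichinose: Geometrically induced spectrum in
curved leaky wires, \emph{J. Phys. A} {\bf 34} (2001), 1439--1450.

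\bibitem{EK} P.~Exner, S.~Kondej: Scattering by local deformations of a
straight leaky wire, \emph{J. Phys. A} {\bf 38} (2005), 4865--4874.

\bibitem{EN} P.~Exner, K.~N\v{e}mcov\'a: Leaky quantum graphs:
approximations by point interaction Hamiltonians, \emph{J. Phys. A}
{\bf 36} (2003), 10173--10193.

\bibitem{GR} I.S.~Gradshteyn, I.M.~Ryzhik: \emph{Table of Integrals,
Series, and Products}, 7th edition, Academic Press, 2007.

\bibitem{KS} V.~Kostrykin, R.~Schrader: The generalized star product and
the factorization of scattering matrices on graphs, \emph{J. Math. Phys.}
{\bf 42} (2001), 1563--1598.

\bibitem{LPPS} M.~Levitin, L.~Parnovski, I.~Polterovich, D.A.~Sher:
Sloshing, Steklov and corners: asymptotics of Steklov eigenvalues for
curvilinear polygons, arXiv:1908.06455.

\bibitem{Ly1} M.A.~Lyalinov: Eigenfunctions of negative spectrum for the
Schr\"odinger operator in a halfplane having singular potential on a ray
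and with Neumann boundary condition, \emph{Zap. Nauchn. Sem. POMI}
{\bf 493} (2020), 232--258.

\bibitem{Ly2} M.A.~Lyalinov: Schr\"odinger operator in a half-plane with
the Neumann condition on the boundary and a singular $\delta$-potential
supported by two half-lines, and systems of functional-difference
equations, \emph{Teoret. Mat. Fiz.} {\bf 213} (2022), 287--319.

\bibitem{Ly3} M.A.~Lyalinov: On eigenfunctions of the essential spectrum
of the model problem for the Schr\"odinger operator with singular
potential, \emph{Sb. Math.} {\bf 214} (2023), 1415--1441.

\bibitem{MV} S.~Molchanov, B.~Vainberg: Scattering solutions in networks
of thin fibers: small diameter asymptotics, \emph{Commun. Math. Phys.}
{\bf 273} (2007), 533--559.

\end{thebibliography}

\end{document}
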